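\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,cmll,stmaryrd,hyperref}

\newcommand\one{\mathfrak 1}
\newcommand\zero{\mathfrak 0}
\newcommand\Sc{\mathcal S}
\newcommand\PP{\mathcal P}
\newcommand\TT{\mathcal T}
\newcommand\NN{\mathbb N}
\newcommand\plus{\mathbin{\boldsymbol{+}}}
\newcommand\sem[1]{\llbracket #1\rrbracket}
\newcommand\pair[2]{\langle #1,#2\rangle}
\newcommand\inl{\mathit{inl}}
\newcommand\inr{\mathit{inr}}
\newcommand\ins{\mathrm{in}}
\newcommand\outs{\mathrm{out}}
\newcommand\enc{\mathsf{enc}}
\newcommand\dec{\mathsf{dec}}
\newcommand\ev{\mathrm{ev}}
\newcommand\res{\mathrm{res}}
\newcommand\lra{\longrightarrow}
\newcommand\rul[3]{\dfrac{#1}{#2}\,\mbox{\footnotesize #3}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
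\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\title{Completeness for the linear linear lambda-calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The linearity theorem of D\'iaz-Caro and Dowek gives two families of
observational equations between the proofs of a linear lambda-calculus with
sums and scalars. We determine all the equations. Without exponentials, over
any commutative semi-ring, the proofs of each proposition form a free
semi-module of explicit rank, and the proofs of an implication are exactly the
linear maps. With exponentials, over a field of characteristic zero, two proofs
are equivalent if and only if they have the same normal form. Over every
computable field, equivalence is decidable at each proposition, although no
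single algorithm works for all propositions.
\end{abstract}

\section{Introduction}

\subsection{Linearity and its converse}

The $\mathcal L^\Sc$-calculus of D\'iaz-Caro and Dowek \cite{DD} is a proof
language for intuitionistic multiplicative additive linear logic in which
proofs can be added, and multiplied by the elements of a commutative semi-ring
$\Sc$. Its main property is the linearity theorem: if $t$ is a closed proof of
$A\multimap B$ and $u_1,u_2$ are closed proofs of $A$, then
\[
t~(u_1\plus u_2)\sim t~u_1\plus t~u_2
\qquad\text{and}\qquad
t~(a\bullet u_1)\sim a\bullet t~u_1
\]
where $\sim$ is observational equivalence. Conversely, when $A$ and $B$ are
additive conjunctions of copies of $\one$, every matrix is expressed by a proof.

Two questions remain. Which linear maps are expressed when $A$ and $B$ are
arbitrary? And which other equations hold between proofs?

For the calculus of \cite{DD}, Theorem~\ref{th:rep} answers both. For
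\emph{every} provable proposition $A$, the closed proofs modulo $\sim$ form a
free semi-module $\PP(A)$ of explicit finite rank. The elements of
$\PP(A\multimap B)$ are \emph{exactly} the linear maps from $\PP(A)$ to
$\PP(B)$. Moreover, $\PP(A\otimes B)$ is the tensor product of $\PP(A)$ and
$\PP(B)$, which settles a question raised in the conclusion of \cite{DD}.

\subsection{Exponentials}

The linearity theorem has been extended to a calculus with the connective $\oc$
\cite{DIM}, and there the second question is harder. The proofs of
$\oc\one\multimap\one$ are the polynomial functions, and those of higher types
are polynomial functionals on spaces of infinite dimension. Equations appear
that follow neither from $\beta\eta$-conversion nor from linear algebra, for
instance
\[
F~(\lambda x.\,G~(\lambda y.\,f~x~y))\sim G~(\lambda y.\,F~(\lambda x.\,f~x~y))
\qquad\text{for } F,G:(\oc\one\multimap\one)\multimap\one
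\]

Our main result, Theorem~\ref{th:complete}, describes all the equations of this
larger calculus. We associate to each proof a \emph{normal form}, which is a
linear combination of finite diagrams. When $\Sc$ is contained in a field of
characteristic zero, two proofs are equivalent if and only if they have the same
normal form. In positive characteristic there are more equations, and a finite
\emph{expansion} of the normal form is a complete invariant.

Consequently, over a computable field, $\sim$ is decidable at each proposition.
One algorithm works for all the propositions without $\oc$, and one for all
those without $\top$ and $\zero$. We show that no algorithm works for all
propositions, and that the field cannot be replaced with an arbitrary ring.

\subsection{Related work}

Since \cite{DD}, linearity has been proved for the second-order calculus without
exponentials \cite{DDIM} and for the propositional calculus with exponentials
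\cite{DIM}. Sound and adequate categorical models are given in \cite{DM,DIM}.
They provide a sufficient condition for equivalence, which is not necessary in
the model of semi-modules, with or without exponentials
(Examples~\ref{ex:rank} and~\ref{ex:fubini}).

The closest completeness result is due to Valiron and Zdancewic \cite{VZ}: finite
vector spaces are fully complete for a simply typed algebraic lambda-calculus
over a finite field. Corollary~\ref{cor:finite} is its counterpart for linear
types. Our main concern is with infinite fields, where proofs cannot be compared
by exhausting their arguments.

Our proof borrows several ideas. Separating diagrams by giving them
indeterminate entries is the method of Hasegawa, Hofmann, and Plotkin
\cite{HHP}, developed by Selinger \cite{Selinger} and Kissinger
\cite{Kissinger}, and the count of automorphisms in it goes back to Lov\'asz
\cite{Lovasz}. In those works, the boxes of a diagram are constants. Here, they
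may be bound variables, and they take other diagrams as arguments. The passage
to finite fields is Malcev's classical argument for residual finiteness, and
Lemma~\ref{lem:ext} is a context lemma in the style of Milner \cite{Milner}.

Results of the same kind for other languages include the completeness theorems
of Friedman and Statman for the simply typed lambda-calculus
\cite{Friedman,Statman}, the injectivity of the relational model for
multiplicative exponential proof-nets \cite{Carvalho}, and the full abstraction
of probabilistic coherence spaces \cite{ETP}.

Finally, Kanovich \cite{Kanovich} proved that linear logic is undecidable with
one literal, or with constants only. We need an undecidability result for a
language with no literal, no $\bot$, and no $\parr$, and we prove it in
Section~\ref{sec:limits}. The encoding of counter machines used there, and its
verification in a model, follow Larchey-Wendling and Galmiche \cite{LWG}.

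\subsection{Outline of the paper}

Section~\ref{sec:calc} recalls the calculus and proves an extensionality lemma.
Section~\ref{sec:vec} computes $\PP(A)$ connective by connective.
Section~\ref{sec:complete} constructs the normal forms and proves the
completeness theorem. Section~\ref{sec:limits} contains the undecidability
results.

\section{The \texorpdfstring{$\mathcal L^\Sc_!$}{L-S-!}-calculus}
\label{sec:calc}

\subsection{Syntax and semantics}

Let $\Sc$ be a commutative semi-ring. The propositions and proof-terms of
\cite{DIM} are
\begin{align*}
A={}&\one\mid A\multimap A\mid A\otimes A\mid\top\mid\zero\mid A\with A\mid A\oplus A\mid\oc A\\
t={}&x\mid t\plus u\mid a\bullet t\mid a.\star\mid\delta_\one(t,u)\mid\lambda x.t\mid t~u
\mid t\otimes u\mid\delta_\otimes(t,xy.u)\mid\langle\rangle\mid\delta_\zero(t)\\
&\mid\pair tu\mid\delta^i_\with(t,x.u)\mid\inl(t)\mid\inr(t)\mid\delta_\oplus(t,x.u,y.v)
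\mid\oc t\mid\delta_\oc(t,x.u)
\end{align*}
where $a\in\Sc$ and $i\in\{1,2\}$. In a sequent $\Upsilon;\Gamma\vdash t:A$, the
variables of $\Upsilon$ are reusable and those of $\Gamma$ are linear. The
deduction rules are the usual ones of intuitionistic linear natural deduction,
each $\delta$ being an elimination. The rules for scalars, sums, and $\oc$ are
\[
\frac{}{\Upsilon;\varnothing\vdash a.\star:\one}\qquad
\frac{\Upsilon;\Gamma\vdash t:A\quad\Upsilon;\Gamma\vdash u:A}{\Upsilon;\Gamma\vdash t\plus u:A}\qquad
\frac{\Upsilon;\Gamma\vdash t:A}{\Upsilon;\Gamma\vdash a\bullet t:A}
\]
\[
\frac{}{\Upsilon,x:A;\varnothing\vdash x:A}\qquad
\frac{\Upsilon;\varnothing\vdash t:A}{\Upsilon;\varnothing\vdash\oc t:\oc A}\qquad
\frac{\Upsilon;\Gamma\vdash t:\oc A\quad\Upsilon,x:A;\Delta\vdash u:B}{\Upsilon;\Gamma,\Delta\vdash\delta_\oc(t,x.u):B}
\]
A proof is always given with its derivation. Removing $\oc$ and $\Upsilon$ gives
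the calculus of \cite{DD}.

The reduction rules are the usual cut reductions, with
$\delta_\one(a.\star,t)\lra a\bullet t$, and two kinds of commutations. The
symbols $\plus$ and $\bullet$ commute with the introductions of $\one$,
$\multimap$, $\top$, and $\with$, as in
$a.\star\plus b.\star\lra(a+b).\star$. They commute with the eliminations of
$\otimes$, $\oplus$, and $\oc$, as in
$\delta_\oc(t\plus u,x.v)\lra\delta_\oc(t,x.v)\plus\delta_\oc(u,x.v)$.
Convertibility is written $\equiv$. We use the following results of
\cite{DD,DIM}: reduction preserves typing, is confluent, and terminates; a
closed irreducible proof of $\one$ has the form $a.\star$; and one of
$A\with B$ is a pair.

We also use the standard interpretation in semi-modules. Let $h$ be a
homomorphism from a sub-semi-ring $\Sc_0$ of $\Sc$ to a commutative semi-ring
$k$. We let $\sem\one_h=k$. We interpret $\multimap$ by linear maps, $\otimes$ by
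the tensor product, $\with$ and $\oplus$ by the direct sum, and $\top$ and
$\zero$ by the zero semi-module. The semi-module $\sem{\oc A}_h$ is free, with a
basis vector $[v]$ for each $v\in\sem A_h$.

A proof $\Upsilon;\Gamma\vdash t:A$ with scalars in $\Sc_0$ denotes a function
$\sem t_h$ of the values of its variables, linear in each variable of $\Gamma$.
The scalars act through $h$, the symbol $\delta_\one$ is multiplication by a
scalar, $\delta_\oplus$ adds its two branches, $\oc$ maps $v$ to $[v]$, and
$\delta_\oc(t,x.u)$ extends $[v]\mapsto\sem u_h(v)$ by linearity. Each reduction
rule is an identity in this interpretation. We omit $h$ when it is the identity
of $\Sc$, or is clear from the context.

\subsection{Observational equivalence}

Let $\mathcal V$ be the set of propositions built from $\one$ with $\with$. We
write $c\{t\}$ for the substitution of $t$ for the only free variable of $c$.

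\begin{definition}[Observational equivalence \cite{DD,DIM}]
Two closed proofs $t$ and $u$ of $A$ are \emph{equivalent}, $t\sim u$, if
$c\{t\}\equiv c\{u\}$ whenever $\varnothing;x:A\vdash c:C$ and $C\in\mathcal V$.
\end{definition}

A \emph{test} of $A$ is a proof $\varnothing;x:A\vdash\varphi:\one$. For a closed
proof $t$ of $A$, the proof $\varphi\{t\}$ reduces to $\varphi(t).\star$, where
$\varphi(t)=\sem\varphi(\sem t)$. Closed proofs of a proposition of $\mathcal V$
reduce to tuples of scalars, and the projections are proofs. Hence $t\sim u$ if
and only if $\varphi(t)=\varphi(u)$ for all tests $\varphi$. In particular, proofs
with the same denotation are equivalent, and on $\mathcal V$ the relations $\sim$
and $\equiv$ coincide. A proposition is \emph{provable} if it has a closed proof,
and \emph{testable} if it has a test.

\begin{definition}[The semi-module $\PP(A)$]
We let $\PP(A)$ be the semi-module generated by the families
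$(\varphi(t))_\varphi$, indexed by the tests of $A$, where $t$ is a closed proof
of $A$.
\end{definition}

If $A$ is provable, $\PP(A)$ is the set of its closed proofs modulo $\sim$, with
the operations $\plus$ and $\bullet$. If $A$ is not provable, or not testable,
then $\PP(A)=0$. In this notation, the linearity theorem of \cite{DD,DIM} reads as
follows.

\begin{lemma}[Linearity]\label{lem:lin}
A proof $\varnothing;x:A\vdash r:B$ induces a linear map from $\PP(A)$ to $\PP(B)$.
\end{lemma}
\begin{proof}
If $\varphi$ is a test of $B$, then $\varphi\{r\}$ is a test of $A$. Thus
$t\mapsto r\{t\}$ respects $\sim$. It is linear because $\sem r$ is.
\end{proof}

\subsection{Cut elimination}

\begin{figure}[t]
\[
\rul{}{\vdash\one}{$\one$-r$(a)$}\quad
\rul{\Gamma\vdash C}{\Gamma,\one\vdash C}{$\one$-l}\quad
\rul{}{\Gamma\vdash\top}{$\top$-r}\quad
\rul{}{\Gamma,\zero\vdash C}{$\zero$-l}\quad
\rul{\Gamma\vdash C\quad\Gamma\vdash C}{\Gamma\vdash C}{sum}\quad
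\rul{\Gamma\vdash C}{\Gamma\vdash C}{prod$(a)$}
\]
\[
\rul{\Gamma,A\vdash B}{\Gamma\vdash A\multimap B}{$\multimap$-r}\quad
\rul{\Gamma\vdash A\quad\Delta,B\vdash C}{\Gamma,\Delta,A\multimap B\vdash C}{$\multimap$-l}\quad
\rul{\Gamma\vdash A\quad\Delta\vdash B}{\Gamma,\Delta\vdash A\otimes B}{$\otimes$-r}\quad
\rul{\Gamma,A,B\vdash C}{\Gamma,A\otimes B\vdash C}{$\otimes$-l}
\]
\[
\rul{\Gamma\vdash A\quad\Gamma\vdash B}{\Gamma\vdash A\with B}{$\with$-r}\quad
\rul{\Gamma,A_i\vdash C}{\Gamma,A_1\with A_2\vdash C}{$\with$-l}\quad
\rul{\Gamma\vdash A_i}{\Gamma\vdash A_1\oplus A_2}{$\oplus$-r}\quad
\rul{\Gamma,A\vdash C\quad\Gamma,B\vdash C}{\Gamma,A\oplus B\vdash C}{$\oplus$-l}
\]
\[
\rul{\Upsilon;\varnothing\vdash A}{\Upsilon;\varnothing\vdash\oc A}{$\oc$-r}\qquad
\rul{\Upsilon,A;\Gamma\vdash C}{\Upsilon;\Gamma,\oc A\vdash C}{$\oc$-l}\qquad
\rul{\Upsilon,A;\Gamma,A\vdash C}{\Upsilon,A;\Gamma\vdash C}{copy}
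\]
\caption{Cut-free derivations. The context $\Upsilon$ is omitted in the first three lines.}
\label{fig:seq}
\end{figure}

A \emph{cut-free derivation} is built with the rules of Figure~\ref{fig:seq}. It
is read as a proof in the usual way: right rules are introductions, and left
rules are eliminations applied to a variable. There is no axiom rule.

\begin{lemma}[Cut elimination]\label{lem:cut}
From a proof, one can compute a cut-free derivation of the same sequent, whose
scalars are $1$ or scalars of the proof, and which has the same denotation for
every $h$.
\end{lemma}
\begin{proof}
As there are no atomic propositions, $\eta$-expansion gives a cut-free derivation
of $A\vdash A$ that denotes the identity. It thus suffices to eliminate the two
forms of substitution: the linear cut of $\Upsilon;\Gamma\vdash A$ against
$\Upsilon;\Delta,A\vdash C$, and the reusable cut of
$\Upsilon;\varnothing\vdash A$ against $\Upsilon,A;\Delta\vdash C$. We use the
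standard procedure \cite{CCP}. The induction is on $A$, then on the kind of cut,
a linear cut being smaller than a reusable one, then on the sizes of the
premises.

A reusable cut moves up through the last rule of its second premise, sum and prod
included. At a copy of $A$, it becomes a reusable cut with a smaller premise,
followed by a linear cut on $A$.

A linear cut moves up through any rule that does not introduce the cut
proposition, those of the first premise being treated first. For sum and prod,
this preserves the denotation because the second premise is linear in $A$. A
principal cut on $\one$, between $\one$-r$(a)$ and $\one$-l, becomes the rule
prod$(a)$. The other principal cuts become cuts on smaller propositions. All the
steps that do not involve scalars or sums are the usual ones, and are identities
of the interpretation.
\end{proof}

By the subformula property, a proposition without $\oc$ only needs tests without
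$\oc$. On such propositions, $\sim$ is therefore the relation of \cite{DD}.

\begin{lemma}[Decomposition]\label{lem:decomp}
Up to equality of denotations, every closed proof is a non-empty linear
combination of closed introductions, and every test of $C$ is a non-empty linear
combination of tests of the following forms.
\begin{itemize}
\item If $C=A\multimap B$: $\psi\{z~u\}$, with $u$ a closed proof of $A$ and
$\psi$ a test of $B$.
\item If $C=A_1\with A_2$: $\delta^i_\with(z,x.\varphi)$, with $\varphi$ a test of $A_i$.
\item If $C=A\oplus B$: $\delta_\oplus(z,x.\varphi,y.\psi)$, with $\varphi$ and
$\psi$ tests of $A$ and $B$.
\item If $C=\oc A$: $\delta_\oc(z,x.c)$, with $x:A;\varnothing\vdash c:\one$ cut-free.
\end{itemize}
The proposition $\zero$ is not provable, and $\top$ is not testable.
\end{lemma}
\begin{proof}
Above its final sums and products, a cut-free derivation of
$\varnothing;\varnothing\vdash C$ can only use a right rule, and one of
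$\varnothing;C\vdash\one$ can only use a left rule on $C$.
\end{proof}

\subsection{Extensionality}

\begin{lemma}[Extensionality]\label{lem:ext}
The following hold for closed proofs.
\begin{enumerate}
\item Two proofs $f$ and $g$ of $A\multimap B$ are equivalent if and only if
$f~u\sim g~u$ for all closed proofs $u$ of $A$.
\item $\pair tu\sim\pair{t'}{u'}$ if and only if $t\sim t'$ and $u\sim u'$.
\item If $t\sim u$, then $\oc t\sim\oc u$.
\end{enumerate}
\end{lemma}
\begin{proof}
In items 1 and 2, one direction is Lemma~\ref{lem:lin} and the other is
Lemma~\ref{lem:decomp}.

We prove item 3 by induction on the proposition $A$ of which $t$ and $u$ are
proofs. By Lemma~\ref{lem:decomp}, we must show $c\{t\}\sim c\{u\}$ for
$x:A;\varnothing\vdash c:\one$ cut-free. More generally, let
$\Upsilon;\Gamma\vdash r:C$ be cut-free, each proposition of the sequent being
$\one$ or a subformula of $A$. Let $\sigma$ and $\sigma'$ substitute pairwise
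equivalent closed proofs for $\Upsilon$, and let $\tau$ substitute closed proofs
for $\Gamma$. We show $\sigma\tau r\sim\sigma'\tau r$ by induction on the
derivation.
\begin{itemize}
\item The rules $\one$-r, $\top$-r, sum, and prod are immediate, and $\zero$-l
cannot occur. For $\otimes$-r and $\oplus$-r, we apply Lemma~\ref{lem:lin} to one
argument at a time. For $\multimap$-r and $\with$-r, we use items 1 and 2. For
$\oc$-r, we use item 3 at a strict subformula of $A$.
\item For a left rule on a variable $y$ of type $\one$, $\otimes$, $\with$,
$\oplus$, or $\oc$, we write $\tau y$ as a linear combination of introductions.
Up to denotation, both sides become the same linear combination of instances of
the premises, and the induction hypothesis applies to each of them.
\item For $\multimap$-l and copy, $r$ has the form $(v/y)r'$, where $y$ is linear in
the premise $r'$, and $v$ is either $f~r''$, with $r''$ the other premise, or a
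variable of $\Upsilon$. In both cases $\sigma\tau v\sim\sigma'\tau v$. Then
\[
(\sigma\tau v/y)\sigma\tau r'\sim(\sigma\tau v/y)\sigma'\tau r'\sim(\sigma'\tau v/y)\sigma'\tau r'
\]
by the induction hypothesis, followed by Lemma~\ref{lem:lin}.\qedhere
\end{itemize}
\end{proof}

\section{Vectors and matrices at all propositions}
\label{sec:vec}

\subsection{Frames}

\begin{definition}[Frame]
A \emph{frame} for a subset $F$ of $\PP(A)$ is a finite, possibly empty, family
of closed proofs $e_i$ and tests $\varphi_i$ of $A$, such that $\varphi_i(e_j)$ is
$1$ if $i=j$ and $0$ otherwise, and $v=\sum_i\varphi_i(v)e_i$ for all $v\in F$.
\end{definition}

\begin{lemma}[Additive connectives]\label{lem:add}
The semi-module $\PP(A\with B)$ is $\PP(A)\times\PP(B)$ if $A$ and $B$ are both
provable, and $0$ otherwise. The semi-module $\PP(A\oplus B)$ is
$\PP(A)\times\PP(B)$ if $A$ and $B$ are both testable, and $0$ otherwise. In the
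product cases, frames for $\PP(A)$ and $\PP(B)$ combine into a frame for the
product.
\end{lemma}
\begin{proof}
If $A$ or $B$ is not provable, neither is $A\with B$. Otherwise, let $u_0$ be a
closed proof of $B$. Pairing is a linear bijection by Lemma~\ref{lem:ext}. A frame
$(e_i,\varphi_i)$ for $\PP(A)$ contributes the proofs $\pair{e_i}{0\bullet u_0}$
and the tests $\delta^1_\with(z,x.\varphi_i)$, and symmetrically for $B$.

If $A$ or $B$ is not testable, neither is $A\oplus B$. Otherwise, let $\psi_0$ be
a test of $B$. The linear map $(v,w)\mapsto\inl(v)+\inr(w)$ is onto by
Lemma~\ref{lem:decomp}. For a test $\varphi$ of $A$, the test
$\delta_\oplus(z,x.\varphi,y.0\bullet\psi_0)$ takes the value $\varphi(v)$ on the
image of $(v,w)$, and symmetrically for $B$. Hence the map is injective. These
tests, with the proofs $\inl(e_i)$ and their analogues for $B$, give the frame.
\end{proof}

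\begin{lemma}[Multiplicative connectives]\label{lem:mult}
Assume that all finite subsets of $\PP(A)$ and $\PP(B)$ have frames. Then
$\PP(A\otimes B)\cong\PP(A)\otimes\PP(B)$. Application embeds $\PP(A\multimap B)$
in $\mathrm{Hom}(\PP(A),\PP(B))$, and every linear map agrees, on any given finite
set, with an element of the image.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:lin}, $(t,u)\mapsto t\otimes u$ is bilinear. It induces a linear
map $\iota$ from $\PP(A)\otimes\PP(B)$ to $\PP(A\otimes B)$, which is onto by
Lemma~\ref{lem:decomp}. Given $w$ and $w'$ in the tensor product, choose frames
$(e_i,\varphi_i)$ and $(f_j,\psi_j)$ for the finitely many vectors needed to write
them. With $\theta_{ij}=\delta_\otimes(z,xy.\delta_\one(\varphi_i,\psi_j))$, we
have $w=\sum_{ij}\theta_{ij}(\iota w)\,e_i\otimes f_j$, and likewise for $w'$.
Thus $\iota$ is injective.

Application is well defined and linear by Lemma~\ref{lem:lin}, and injective by
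Lemma~\ref{lem:ext}. Let $L$ be a linear map and $(e_i,\varphi_i)$ a frame for a
finite set $F$. For each $i$ such that $L(e_i)\neq0$, let $v_i$ be a closed proof
representing $L(e_i)$. Then $\sum_i\lambda x.\delta_\one(\varphi_i,v_i)$ agrees
with $L$ on $F$.
\end{proof}

\subsection{Representation}

\begin{definition}[Dimension]
For propositions without $\oc$, let $d(\one)=1$, $d(\top)=d(\zero)=0$, and
\begin{align*}
d(A\otimes B)=d(A\multimap B)&=d(A)\,d(B)\\
d(A\with B)&=d(A)+d(B)\text{ if $A$ and $B$ are provable, and $0$ otherwise}\\
d(A\oplus B)&=d(A)+d(B)\text{ if $A$ and $B$ are testable, and $0$ otherwise}
\end{align*}
\end{definition}

This function is computable since, without $\oc$, sum, and prod, the search for a
cut-free derivation is finite.

\begin{theorem}[Representation]\label{th:rep}
Assume that $A$ and $B$ do not contain $\oc$, or that $\Sc$ is a field.
\begin{enumerate}
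\item If $A$ does not contain $\oc$, then $\PP(A)\cong\Sc^{d(A)}$.
\item $\PP(A\otimes B)\cong\PP(A)\otimes\PP(B)$.
\item $\PP(A\multimap B)$ embeds in $\mathrm{Hom}(\PP(A),\PP(B))$, and every linear
map agrees on any given finite set with an element of the image. In particular,
the embedding is an isomorphism when $\PP(A)$ is finitely generated.
\item If $\Sc$ is a field and $A$ is provable, then the vectors $\oc v$, for
$v\in\PP(A)$, form a basis of $\PP(\oc A)$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $A$ does not contain $\oc$, we show by induction that $\PP(A)$ has a frame with
$d(A)$ elements. For $\one$, we take $(1.\star,x)$. For $\top$ and $\zero$, we take
the empty frame. For the additive connectives, we use Lemma~\ref{lem:add}. For
$\otimes$ and $\multimap$, Lemma~\ref{lem:mult} gives, with the notation of its
proof, the frames $(e_i\otimes f_j,\theta_{ij})$ and
$(\lambda x.\delta_\one(\varphi_i,f_j),\psi_j\{z~e_i\})$. This proves item 1.

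If $\Sc$ is a field, the tests of $A$ are closed under linear combinations and
separate the points of $\PP(A)$. They thus induce all the linear forms on a
non-zero subspace of finite dimension, and a basis of this subspace with its dual
basis is a frame. So, under either hypothesis, Lemma~\ref{lem:mult} gives items 2
and 3.

In item 4, the vectors $\oc v$ are well defined by Lemma~\ref{lem:ext}, and they
span by Lemma~\ref{lem:decomp}. Let $v_0,\dots,v_n$ be distinct, and choose tests
$\varphi_j$ with $\varphi_j(v_0)\neq\varphi_j(v_j)$ for $1\le j\le n$. Writing
products with $\delta_\one$, the test
\[
\delta_\oc\Big(z,\;x.\prod_{j=1}^n\big(\varphi_j\plus(-\varphi_j(v_j)).\star\big)\Big)
\]
is well formed, as $x$ is reusable. It vanishes on $\oc v_1,\dots,\oc v_n$ but not
on $\oc v_0$. Hence the vectors $\oc v$ are linearly independent.
\end{proof}

\begin{example}\label{ex:rank}
The proposition $(\one\oplus\top)\with\one$ is provable and testable. Its
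interpretation has rank $2$, and all its vectors are denotations of proofs. Yet its
dimension is $1$, because no context can eliminate $\one\oplus\top$ into $\one$.
\end{example}

\begin{remark}
Item 4 fails for general semi-rings. A cut-free derivation of
$x:\one;\varnothing\vdash\one$ denotes a polynomial in $x$. Over the Boolean
semi-ring, polynomials are monotone, so
$\oc(0.\star)\plus\oc(1.\star)\sim\oc(1.\star)$.
\end{remark}

A proposition is \emph{plain} if it contains neither $\top$ nor $\zero$. An
immediate induction shows that plain propositions are provable and testable.

\begin{corollary}[Finite fields]\label{cor:finite}
If $\Sc$ is a finite field and $A$ is plain, then $t\sim u$ if and only if
$\sem t=\sem u$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:add}, Theorem~\ref{th:rep}, and induction on $A$, the spaces
$\PP(A)$ and $\sem A$ have the same finite dimension. As the first is a quotient of
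the subspace of the second formed by the denotations of proofs, the quotient map
is injective.
\end{proof}

\section{Completeness}
\label{sec:complete}

We first reduce the problem to plain propositions, and to their interpretations
over finite fields. There, every space has finite dimension, and the denotation
of a proof is a finite sum of products of coordinates. The normal form is a
notation for this sum. It then remains to show that different notations give
different sums.

\subsection{Removing the additive constants}

A proposition is \emph{live} if it is provable and testable. The closed proofs of
a proposition that is not live are all equivalent.

\begin{lemma}[Retraction]\label{lem:retract}
If $C$ is live, there are a plain proposition $C^\circ$ and closed proofs
$\enc_C$ of $C\multimap C^\circ$ and $\dec_C$ of $C^\circ\multimap C$, such that
$\dec_C~(\enc_C~t)\sim t$ for all closed proofs $t$ of $C$. They can be computed
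from $C$ and the list of its live subformulas.
\end{lemma}
\begin{proof}
By induction on $C$. If $C$ is plain, we take the identity. The propositions $\top$
and $\zero$ are not live.

If all the immediate subformulas of $C$ are live, we apply the connective of $C$ to
their retractions. For instance,
$\enc_{A\multimap B}=\lambda f.\lambda x.\enc_B~(f~(\dec_A~x))$ and
$\enc_{\oc A}=\lambda z.\delta_\oc(z,x.\oc(\enc_A~x))$. The equation follows from
Lemmas~\ref{lem:lin}, \ref{lem:decomp}, and~\ref{lem:ext}.

This covers $A\otimes B$: a closed proof of it yields closed proofs of $A$ and $B$,
and these turn a test of $A\otimes B$ into tests of $B$ and $A$. It also covers
$A\multimap B$: a test of it yields a closed proof of $A$ and a test of $B$, and a
closed proof of $A\multimap B$ turns these into a closed proof of $B$ and a test of
$A$. Up to symmetry, three cases remain. In each, $t_0$ is a closed proof of $A$.
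\begin{itemize}
\item $C=A\with B$, where $A$ is live and $B$ is not. Then $B$ has a closed proof
$u_0$, and all its closed proofs are equivalent. Let $\varphi$ be a test of $A$. We
take $C^\circ=A^\circ$, $\enc_C=\lambda z.\delta^1_\with(z,x.\enc_A~x)$, and
$\dec_C=\lambda y.\pair{\dec_A~y}{\delta_\one(\varphi\{\dec_A~y\},u_0)}$.
\item $C=A\oplus B$, where $A$ is live and $B$ is not. Then $B$ has a test $\psi$
and no closed proof. We take $C^\circ=A^\circ$,
$\enc_C=\lambda z.\delta_\oplus(z,x.\enc_A~x,y.\delta_\one(\psi,\enc_A~t_0))$, and
$\dec_C=\lambda y.\inl(\dec_A~y)$.
\item $C=\oc A$, where $A$ is not live. All the closed proofs of $A$ are equivalent
to $t_0$. We take $C^\circ=\one$, $\enc_C=\lambda z.\delta_\oc(z,x.1.\star)$, and
$\dec_C=\lambda y.\delta_\one(y,\oc t_0)$.
\end{itemize}
The same three lemmas give the equation. The auxiliary proofs and tests exist, so
they can be found by enumeration.
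\end{proof}

In particular, $t\sim u$ if and only if $\enc_C~t\sim\enc_C~u$.

\subsection{Finite models}

In the rest of this section, $\Sc$ is a sub-semi-ring of a field $K$. A
\emph{finite model} is a homomorphism $h$ from a sub-semi-ring $\Sc_0$ of $\Sc$
\emph{onto} a finite field $k$. When we interpret an expression in a finite model,
we assume that its scalars are in $\Sc_0$.

\begin{lemma}\label{lem:residue}
For each finite set $Z\subseteq\Sc$, some finite model is defined and injective on
$Z$.
\end{lemma}
\begin{proof}
Let $R$ be the subring of $K$ generated by $Z$ and by the inverses of the
differences of distinct elements of $Z$. Its quotient by a maximal ideal is a field
that is finitely generated as a ring, hence is finite \cite[Chapter 7, Exercise
6]{AM}. The quotient map is injective on $Z$. Restrict it to the semi-ring
generated by $Z$. The image is a sub-semi-ring of a finite field, hence a field.
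\end{proof}

\begin{lemma}[Finite model property]\label{lem:fmp}
Two closed proofs $t$ and $u$ of a plain proposition are equivalent if and only if
$\sem t_h=\sem u_h$ in all finite models $h$.
\end{lemma}
\begin{proof}
For a test $\varphi$, the reduction of $\varphi\{t\}$ gives
$\sem\varphi_h(\sem t_h)=h(\varphi(t))$, and likewise for $u$. If
$\varphi(t)\neq\varphi(u)$, we apply Lemma~\ref{lem:residue} to these two scalars
and those of $\varphi$, $t$, and $u$, and get $\sem t_h\neq\sem u_h$.

Conversely, assume $\sem t_h\neq\sem u_h$. Applying $h$ to the scalars of $t$ and
$u$ gives two proofs over $k$, which a test over $k$ separates, by
Corollary~\ref{cor:finite}. As $h$ is onto, we can lift the scalars of this test to
$\Sc_0$. The resulting test $\varphi$ satisfies $h(\varphi(t))\neq h(\varphi(u))$.
\end{proof}

\subsection{Diagrams}

From here to Lemma~\ref{lem:sep}, all propositions are plain. The \emph{depth} of a
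proposition is its nesting depth of $\oc$, and $B^*$ stands for $B\multimap\one$.

\begin{definition}[Shape]
Each proposition has a finite set of \emph{shapes}, and each shape $s$ has two lists
of propositions, $\ins(s)$ and $\outs(s)$. Below, $s$ is a shape of $A$ and $s'$ is a
shape of $B$.
\[
\begin{array}{c|c|c|c}
\text{proposition}&\text{shape}&\ins&\outs\\\hline
\one&*&()&()\\
\oc A&*&()&(A)\\
A\otimes B&(s,s')&\ins(s)\,\ins(s')&\outs(s)\,\outs(s')\\
A\multimap B&(s,s')&\outs(s)\,\ins(s')&\ins(s)\,\outs(s')
\end{array}
\]
The set of shapes of $A\with B$, and of $A\oplus B$, is the disjoint union of those
of $A$ and $B$, with the same lists.
\end{definition}

For a shape $s$ of $B$, the elements of $\ins(s)$ and $\outs(s)$ are subformulas of
$B$ of smaller depth. The proposition $B^*$ has the same shapes as $B$, with the two
lists exchanged.

In a finite model, $\sem B$ has a canonical basis, built from the vectors $1$ and
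$[v]$ by disjoint unions, tensor products, and elementary matrices. By induction on
$B$, this basis is indexed by the triples $(s;\vec v;\vec w)$, where $s$ is a shape
of $B$, and $\vec v$ and $\vec w$ are lists of vectors of types $\ins(s)$ and
$\outs(s)$. We write $f(s;\vec v;\vec w)$ for the corresponding coordinate of
$f\in\sem B$.

\begin{definition}[Diagram, net, label]
The following objects are defined by mutual induction, over typed variables and up
to renaming of bound variables.
\begin{itemize}
\item A \emph{node} $x(s;\vec g;\vec y)$ consists of a variable $x$, its \emph{head},
a shape $s$ of the type of $x$, labels $\vec g$ of types $\ins(s)$, and variables
$\vec y$ of types $\outs(s)$, its \emph{outputs}.
\item A \emph{diagram} is a finite multiset of nodes whose outputs are all distinct.
The outputs are bound in the whole diagram, heads and labels included.
\item A \emph{net} is a finite formal linear combination of diagrams, with
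coefficients in $\Sc$. It is \emph{linear} in $z$ if, in each of its diagrams, $z$ is
the head of exactly one node and has no other occurrence.
\item A \emph{label} of type $B$ is an expression $z.p$, where $z$ is a bound variable
of type $B^*$ and $p$ is a net linear in $z$.
\end{itemize}
\end{definition}

Substituting variables for the free variables of a net may identify some diagrams,
whose coefficients are then added.

In a finite model, let $\rho$ give a vector to each free variable. The value of a
diagram $D$ is the scalar
\begin{equation}\label{eq:value}
\sem D\rho=\sum_{\rho'}\ \prod_{x(s;\vec g;\vec y)\in D}
\rho'(x)\big(s;\sem{\vec g}\rho';\rho'(\vec y)\big)
\end{equation}
where $\rho'$ ranges over the finitely many extensions of $\rho$ to the outputs of $D$.
This extends to nets by linearity. For a label $z.p$ of type $B$, the scalar
$\sem p(\rho,z\mapsto f)$ is linear in $f\in\sem{B^*}$. It is therefore $f(v)$ for a
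unique $v\in\sem B$, and we let $\sem{z.p}\rho=v$.

For example, a variable $f$ of type $\oc\one\multimap\one$ gives nodes $f(*;g;)$, to be
read as $f$ evaluated at $g$. A variable $m$ of type $\oc\one$ gives nodes $m(*;;y)$, to
be read as an integration of $y$ against the measure $m$.

\begin{lemma}[Translation]\label{lem:trans}
From a cut-free derivation $\pi$ of $\Upsilon;\Gamma\vdash C$ and a fresh variable $z$
of type $C^*$, one can compute a net $p$, with free variables among $\Upsilon$,
$\Gamma$, and $z$, linear in $z$ and in each variable of $\Gamma$, such that
$\sem p\rho=\rho(z)(\sem\pi\rho)$ in all finite models of $\pi$.
\end{lemma}
\begin{proof}
We use three operations on diagrams, extended to nets by linearity in each argument.

The \emph{product} of two diagrams is their union, after renaming their outputs apart.
Its value is the product of their values.

\emph{Merging} two linear variables $x$ and $x'$ into $w$ replaces the nodes
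$x(s;\vec g;\vec y)$ and $x'(s';\vec g\,';\vec y\,')$ with
$w((s,s');\vec g\,\vec g\,';\vec y\,\vec y\,')$. We use it when the types of
$(x,x',w)$ are
\[
(A,B,A\otimes B)\qquad(A^*,B^*,(A\otimes B)^*)\qquad(A^*,B,A\multimap B)\qquad(A,B^*,(A\multimap B)^*)
\]
In each case, the lists of the third type are the concatenations of those of the first
two, its interpretation is their tensor product, and the coordinates of $v\otimes v'$
are the products of those of $v$ and $v'$. So the value of the new net at
$w=v\otimes v'$ is that of the old one at $x=v$ and $x'=v'$.

\emph{Injecting} a linear variable $x$ into $w$ replaces the head $x$ with $w$, and its
shape with the corresponding shape of a disjoint union. The value of the new net at a
vector of the direct sum is that of the old one at the corresponding component.

We now proceed by induction on $\pi$.
\begin{itemize}
\item For $\one$-r$(a)$, we take $a\cdot\{z(*;;)\}$. For $\one$-l on $x$, we add the
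node $x(*;;)$ to each diagram. For sum and prod$(a)$, we add the nets, or multiply the
net by $a$.
\item For $\otimes$-l and $\multimap$-r, we merge the variables of the two subformulas.
For $\otimes$-r and $\multimap$-l, we take the product of the two nets, and then merge.
Both sides of the required equation are linear in the merged variable, and on pure
tensors the equation is the induction hypothesis.
\item For $\with$-l and $\oplus$-r, we inject the variable of the subformula. For
$\with$-r and $\oplus$-l, we inject in both nets, and add the results.
\item For copy, we substitute the reusable variable for the linear one.
\item For $\oc$-l, with $x:A$ in the premise and $w:\oc A$ in the conclusion, we add the
node $w(*;;x)$ to each diagram, which binds $x$. By \eqref{eq:value}, the value is
$\sum_v\rho(w)(*;;v)\,\sem{p'}(\rho,x\mapsto v)$, where $p'$ is the net of the premise.
This is the interpretation of $\delta_\oc$.
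\item For $\oc$-r, with a premise $\pi'$ translated as $p'$ with the variable $z'$, we
take $\{z(*;z'.p';)\}$. Its value is $\rho(z)([\sem{\pi'}\rho])$.\qedhere
\end{itemize}
\end{proof}

\begin{definition}[Normal form]
Let $t$ be a closed proof of a plain proposition $A$. Its \emph{normal form} $\ell(t)$ is
the closed label $z.p$ obtained by applying Lemmas~\ref{lem:cut} and~\ref{lem:trans}.
\end{definition}

Thus $\sem{\ell(t)}_h=\sem t_h$ in all finite models of $t$. The variables of $\ell(t)$
have their types in the finite set $\TT$ of the propositions $B$ and $B^*$, for $B$ a
subformula of $A$. We now fix $\TT$, and only consider variables with types in $\TT$.

\subsection{Expansions}

We compute the sum \eqref{eq:value} symbolically. The vectors are replaced with the
elements of a finite set $X$ of typed variables, called \emph{names}, and their
coordinates with indeterminates.

\begin{definition}[Cell, table]
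We define by mutual induction the semi-ring $Q_X$ of polynomials, with coefficients in
$\Sc$, in indeterminates called cells. A \emph{cell} $\xi(n,s,\vec\tau,\vec m)$ is given by
a name $n$, a shape $s$ of its type, tables $\vec\tau$ of types $\ins(s)$, and names
$\vec m$ of types $\outs(s)$. A \emph{table} of type $B$ is a function from the names of
type $B^*$ to $Q_X$.
\end{definition}

\begin{definition}[Expansion]
For diagrams and labels whose free variables are in $X$, let
\[
E_X(D)=\sum_\gamma\mu_X(D,\gamma)\qquad
\mu_X(D,\gamma)=\prod_{x(s;\vec g;\vec y)\in D}\xi\big(\gamma x,s,E_X(\gamma\vec g),\gamma\vec y\big)
\]
\[
E_X(z.p)=\big(n\mapsto E_X((n/z)p)\big)
\]
where $\gamma$ ranges over the type-preserving substitutions of names for the outputs of
$D$, and $E_X$ extends to nets by linearity.
\end{definition}

The \emph{width} of a diagram is its number of outputs plus the largest width of its
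labels. The width of a net is the largest width of its diagrams, an empty maximum being
$0$. The width of $z.p$ is that of $p$ plus one. The set $X$ is \emph{large} for two nets,
or two labels, if it contains their free variables and, for each type of $\TT$, at least
as many other names as the larger of their widths.

\begin{lemma}[Stability]\label{lem:stab}
Let $p$ and $p'$ be two nets, or two labels of the same type. The truth of
$E_X(p)=E_X(p')$ is the same for all large $X$. If $K$ has characteristic zero, it is
equivalent to $p=p'$.
\end{lemma}
\begin{proof}
By induction on the nesting height of $p$ and $p'$. Substitution of variables increases
neither height nor width. As a union of large sets is large, it suffices to compare large
sets $X\subseteq X'$.

Let $V$ be the set of free variables of $p$ and $p'$, and $M$ the larger of their widths.
A type-preserving permutation of $X'$ acts on cells and tables, and commutes with
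$E_{X'}$. Any set of at most $M$ names of $X'$ is sent into $X$ by such a permutation
fixing $V$.

\emph{Labels.} Let $p=z.q$ and $p'=z.q'$. The equation $E_X(p)=E_X(p')$ means that
$E_X((n/z)q)=E_X((n/z)q')$ for all $n\in X$ of the type of $z$. The set $X$ is large for
these nets, so by the induction hypothesis we may replace $E_X$ with $E_{X'}$. By
permutation, the equations for $n\in X$ then give those for $n\in X'$. In characteristic
zero, the equation for some $n\notin V$ gives $(n/z)q=(n/z)q'$, hence $q=q'$.

\emph{Nets.} Let $c_D\in K$ be the coefficient of $D$ in $p$ minus its coefficient in
$p'$. Then
\[
E_X(p)-E_X(p')=\sum_{D,\gamma}c_D\,\mu_X(D,\gamma)
\]
The monomial $\mu_X(D,\gamma)$ displays the multiset of the images by $\gamma$ of the
outputs of $D$. So this sum vanishes if and only if, for each set $Y$ of at most $M$ names,
the partial sum over the pairs $(D,\gamma)$ where $\gamma$ has image $Y$ vanishes.

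Fix $Y\subseteq X$. Two such pairs $(D,\gamma)$ and $(D',\gamma')$ give the same monomial
exactly when some bijection between their nodes matches heads, shapes, and outputs after
substitution, and satisfies $E_X(\gamma g)=E_X(\gamma'g')$ for corresponding labels. The
labels $\gamma g$ and $\gamma'g'$ have their free variables in $V\cup Y$, and widths at most
$M-|Y|$. So $X$ is large for them. By the induction hypothesis, the same pairs give equal
monomials over $X$ and over $X'$. Hence the partial sum for $Y$ vanishes over $X$ if and only
if it vanishes over $X'$. The sets $Y\subseteq X'$ reduce to this case by permutation.

Finally, assume that the characteristic is zero and that $c_D\neq0$ for some $D$. Choose
$\gamma$ injective, with values outside $V$. If $\mu_X(D',\gamma')=\mu_X(D,\gamma)$, then
$\gamma'$ is injective with the same image, and the induction hypothesis gives
$\gamma g=\gamma'g'$ for corresponding labels. Thus $\gamma^{-1}\gamma'$ renames $D'$ into
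$D$, that is, $D'=D$. The coefficient of $\mu_X(D,\gamma)$ in the sum is therefore $c_D$ times
a positive integer, which is not zero.
\end{proof}

The next two lemmas compare expansions with finite models.

\begin{lemma}[Specialization]\label{lem:spec}
Let $g$ and $g'$ be closed labels. If $E_X(g)=E_X(g')$ for all large $X$, then
$\sem g_h=\sem{g'}_h$ in all finite models.
\end{lemma}
\begin{proof}
Choose a large $X$ containing a distinct name $\hat v$ of type $B$ for each $B\in\TT$ and
$v\in\sem B_h$. Call these names \emph{proper}, and let $\rho(\hat v)=v$. On the polynomials
whose coefficients lie, hereditarily, in the domain of $h$, we define by induction a
homomorphism $\ev$ extending $h$. We let
\[
\ev\,\xi(n,s,\vec\tau,\vec m)=\rho(n)\big(s;\ev\,\vec\tau;\rho(\vec m)\big)
\]
if $n$ and $\vec m$ are proper, and $0$ otherwise. For a table $\tau$ of type $B$, we let
$\ev\,\tau$ be the vector $v$ such that $f(v)=\ev(\tau(\hat f))$ for all $f\in\sem{B^*}_h$ if
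there is one, and $0$ otherwise.

Then $\ev\,E_X(p)=\sem p\rho$ for all nets and labels $p$ whose free variables are proper, by
induction. For a label, this is the definition of its value. For a diagram, only the
substitutions $\gamma$ with proper values contribute, and they are in bijection with the
extensions $\rho'$ of \eqref{eq:value}. We apply this to $g$ and $g'$.
\end{proof}

\begin{lemma}[Separation]\label{lem:sep}
Assume that $\Sc$ is infinite. Let $g_1$ and $g_2$ be closed labels of the same type with
$E_X(g_1)\neq E_X(g_2)$, and let $Z\subseteq\Sc$ be finite. Then
$\sem{g_1}_h\neq\sem{g_2}_h$ in some finite model $h$ defined on $Z$.
\end{lemma}
\begin{proof}
Unfolding the definitions of $E_X(g_1)$ and $E_X(g_2)$, we meet finitely many nets, labels,
and cells. Let $\mathcal C$ be the set of these cells, and $\mathcal E$ the set of the entries
of the tables $E_X(g)$, for the labels $g$ met. The elements of $\mathcal E$ are polynomials in
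the indeterminates $\mathcal C$. As $\Sc$ is an infinite subset of $K$, some assignment
$\theta:\mathcal C\to\Sc$ gives them pairwise distinct values. By Lemma~\ref{lem:residue},
some finite model $h$ keeps these values distinct, and is defined on $Z$, on
$\theta(\mathcal C)$, and on the coefficients of $g_1$ and $g_2$.

Let $\vartheta$ be evaluation at $\theta$ followed by $h$, acting entry by entry on tables. It
is injective on the tables $E_X(g)$, of any given type, for the labels $g$ met. We can thus
define a function $F$ with values in $k$ by
\[
F(n,s,\vartheta\vec\tau,\vec m)=\vartheta\,\xi(n,s,\vec\tau,\vec m)
\qquad\text{for }\xi(n,s,\vec\tau,\vec m)\in\mathcal C
\]
and $F=0$ elsewhere. We now give each name $n$ a vector $r(n)$ of its type, by
\begin{equation}\label{eq:real}
r(n)(s;\vec v;\vec w)=\sum_{\vec m\,:\,r(\vec m)=\vec w}F(n,s,\res\,\vec v,\vec m)
\qquad\text{where}\quad\res\,v=\big(n'\mapsto r(n')(v)\big)
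\end{equation}
Here $n'$ ranges over the names of type $B^*$ when $v\in\sem B_h$. This is a definition by
induction on the depth of the type of $n$, since the types of $\vec m$ and $n'$ have smaller
depth.

We claim that $\sem pr=\vartheta E_X(p)$ for the nets met, and
$\res(\sem gr)=\vartheta E_X(g)$ for the labels met. The proof is by induction. For a label,
\[
\res(\sem{z.p}r)(n')=\sem p(r,z\mapsto r(n'))=\sem{(n'/z)p}r=\vartheta E_X((n'/z)p)
\]
For a diagram $D$, list the nodes by decreasing depth of the type of their head. The head of
each node is then either free or an output of an earlier node. In \eqref{eq:value}, the head of
the first node has a value $r(n)$. Expanding its factor by \eqref{eq:real} introduces a sum
over names $\vec m$ for its outputs, and forces the values of these outputs to be $r(\vec m)$.
The head of the second node now also has a value of the form $r(n)$, and we continue in the
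same way. When all the nodes have been treated, we obtain
\[
\sem Dr=\sum_\gamma\ \prod_{x(s;\vec g;\vec y)\in D}F\big(\gamma x,s,\res(\sem{\gamma\vec g}r),\gamma\vec y\big)
\]
By the induction hypothesis, $\res(\sem{\gamma\vec g}r)=\vartheta E_X(\gamma\vec g)$. By the
definition of $F$, the sum is $\vartheta E_X(D)$, which proves the claim.

Hence $\res\sem{g_1}_h=\vartheta E_X(g_1)\neq\vartheta E_X(g_2)=\res\sem{g_2}_h$.
\end{proof}

\subsection{Completeness}

We extend normal forms to all propositions. For a closed proof $t$ of a live proposition $A$,
we let $\ell(t)=\ell(\enc_A~t)$. If $A$ is not live, we let $\ell(t)$ be the zero label of
type $\one$.

\begin{theorem}[Completeness]\label{th:complete}
Let $\Sc$ be an infinite sub-semi-ring of a field $K$, let $t$ and $u$ be closed proofs of any
proposition $A$, and let $X$ be large for $\ell(t)$ and $\ell(u)$. Then
\[
t\sim u\quad\text{if and only if}\quad E_X(\ell(t))=E_X(\ell(u))
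\]
If $K$ has characteristic zero, then
\[
t\sim u\quad\text{if and only if}\quad\ell(t)=\ell(u)
\]
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:retract}, we may assume that $A$ is plain. If the expansions are equal, they
are equal for all large sets, by Lemma~\ref{lem:stab}. Then $\sem t_h=\sem u_h$ in all finite
models by Lemmas~\ref{lem:spec} and~\ref{lem:trans}, and $t\sim u$ by Lemma~\ref{lem:fmp}.

If they differ, Lemma~\ref{lem:sep}, with $Z$ the set of scalars of $t$ and $u$, gives a finite
model where $\sem t_h\neq\sem u_h$. Then $t\not\sim u$ by Lemma~\ref{lem:fmp}.

The second statement follows from the first and Lemma~\ref{lem:stab}.
\end{proof}

A semi-ring is \emph{computable} if its operations are computable and its equality is
decidable.

\begin{corollary}[Decidability]\label{cor:dec}
Let $\Sc$ be a computable sub-semi-ring of a field. For each proposition $A$, the equivalence
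of closed proofs of $A$ is decidable. A single algorithm works for all the propositions without
$\top$ and $\zero$, and a single one for all those without $\oc$.
\end{corollary}
\begin{proof}
The list of live subformulas is a finite amount of information about $A$, and it is computable
from $A$ in the two classes mentioned. Given this list, Lemma~\ref{lem:retract} reduces the
problem to a plain proposition. If $\Sc$ is finite, it is a field, and we compare the
denotations, by Corollary~\ref{cor:finite}. Otherwise, we compute the two expansions, which are
finite objects, and compare them.
\end{proof}

\begin{example}\label{ex:fubini}
Let $F$ and $G$ have type $(\oc\one\multimap\one)\multimap\one$, and let $f$ have type
$\oc\one\multimap\oc\one\multimap\one$. Omitting shapes, the proofs
$F~(\lambda x.G~(\lambda y.f~x~y))$ and $G~(\lambda y.F~(\lambda x.f~x~y))$ both translate to
\[
\{F(;x),\ G(;y),\ f(\bar x,\bar y;),\ z(;)\}
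\]
where $\bar x$ is the label $z'.\{z'(;),x(;)\}$. Their abstractions over $F$, $G$, and $f$ are
therefore equivalent.

Over an infinite field, their denotations differ, for the reason found by Arens \cite{Arens}.
Take distinct scalars $a_0,a_1,\dots$, and let $F=G$ be a linear form on $\Sc^\Sc$ that maps
each function eventually constant along this sequence to that constant. Let $f(a_i,a_j)$ be $1$
if $i<j$, and $0$ otherwise. The first proof has value $1$ and the second has value $0$. So no
set of equations valid in vector spaces axiomatizes $\sim$.
\end{example}

\begin{example}
The second statement of Theorem~\ref{th:complete} fails in every characteristic $n>0$. Consider
the proofs of $\oc\oc\one\multimap\oc\one$
\[
\lambda w.\delta_\oc(w,m.\delta_\oc(m,x_1.\cdots\delta_\oc(m,x_n.\oc v)\cdots))
\]
for $v=x_1\plus\cdots\plus x_n$ and for $v=0.\star$. Their normal forms differ. But at
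$m=\sum_ia_i[b_i]$, the first computes the $n$-th power of $m$ in the algebra of the additive
group of scalars. This is $\sum_ia_i^n[nb_i]=(\sum_ia_i)^n[0]$, which is the value of the
second. They are thus equivalent.
\end{example}

\section{Limits of decidability}
\label{sec:limits}

\subsection{Arbitrary rings}

\begin{theorem}
There is a computable commutative ring over which the equivalence of closed proofs of
$\oc\one\multimap\one$ is undecidable.
\end{theorem}
\begin{proof}
Let $R_m$ be $\mathbb F_4$ if the $m$-th Turing machine halts, and $\mathbb F_2$ otherwise. Let
$\Sc$ be the ring of the sequences of $\prod_mR_m$ that are eventually $0$ or eventually $1$. It
is computable: a sequence is coded by an initial segment and its final value, each entry outside
$\mathbb F_2$ being accompanied by the halting time of the corresponding machine.

Let $c_m$ be the sequence equal to $1$ at $m$ and to $0$ elsewhere. By Lemmas~\ref{lem:decomp}
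and~\ref{lem:ext}, the proofs $\lambda z.\delta_\oc(z,x.c_m\bullet(\delta_\one(x,x)\plus x))$ and
$\lambda z.\delta_\oc(z,x.0.\star)$ are equivalent if and only if $c_m(a^2+a)=0$ for all
$a\in\Sc$. This holds exactly when $R_m=\mathbb F_2$.
\end{proof}

\subsection{Arbitrary propositions}

\begin{lemma}\label{lem:undec}
Provability of the propositions of Section~\ref{sec:calc} is undecidable.
\end{lemma}
\begin{proof}
Consider a machine with two counters, an initial state $q_1$, and a final state $q_0$. Every
state $q\neq q_0$ has an instruction, either ``increment counter $i$ and go to $q'$'', or ``if
counter $i$ is zero go to $q'$, otherwise decrement it and go to $q''$''. Let $P_q$ be the set of
the $v\in\NN^2$ such that the run from $(q,v)$ reaches $(q_0,\mathbf 0)$. Whether
$\mathbf 0\in P_{q_1}$ is undecidable \cite{Minsky}.

\emph{Encoding with letters.} We use the states as letters, together with $b$, $a_1$, $a_2$,
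$o_0$, $o_1$, and $o_2$. Let $\Sigma$ contain $b\multimap q_0$, $b\multimap o_i$, and
$(a_j\otimes o_i)\multimap o_i$, for $i\in\{0,1,2\}$ and $j\in\{1,2\}\setminus\{i\}$. Add
$(o_0\with(a_i\multimap q'))\multimap q$ for each increment. Add $(o_i\with q')\multimap q$ and
$(a_i\otimes q'')\multimap q$ for each conditional.

The sequent $\Sigma;b,a_1^{v_1},a_2^{v_2}\vdash o_i$, where exponents denote repetition, is
derivable when $i=0$ or $v_i=0$. So, by induction on the run, $v\in P_q$ implies that
$\Sigma;b,a_1^{v_1},a_2^{v_2}\vdash q$ is derivable, whatever propositions replace the letters. We
shall choose these propositions so that derivability of $\Sigma;b\vdash q_1$ conversely implies
$\mathbf 0\in P_{q_1}$.

Let $P_b=\{\mathbf 0\}$, $P_{a_1}=\{(1,0)\}$, $P_{a_2}=\{(0,1)\}$, $P_{o_0}=\NN^2$, and
$P_{o_i}=\{v\mid v_i=0\}$ for $i=1,2$. Let $m$ be the number of letters and $n=2m+8$. Number the
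letters by the $m$ integers $j$ such that $3n/2<j\le2n-4$.

\emph{A monoid.} Let $G=\mathbb Z\times\NN^2$, and let $G_d$ be the set of its elements whose first
coordinate is at least $d$. Let $N=\bigcup_{j\ge n}\{j\}\times N_j$, where $N_j=P_l$ if $j$ is the
number of the letter $l$, $N_{2n-3}=N_{2n-2}=\{\mathbf 0\}$, and $N_j=\NN^2$ for all other
$j\ge n$. The levels from $n$ to $3n/2$, and those from $2n-1$ on, are full. Hence
$N+N=G_{2n}\subseteq N$.

Let $H=G\cup\{\varepsilon,\alpha,\omega\}$ be the commutative monoid with neutral element
$\varepsilon$, in which the product of two elements of $G$ is their sum, and every other product of
two non-neutral elements is $\omega$. The set $W=N\cup\{\varepsilon,\alpha,\omega\}$ is a submonoid.

\emph{A model.} We interpret propositions as subsets $U$ of $H$ such that $WU\subseteq U$. The
constants $\one$, $\top$, and $\zero$ are $W$, $H$, and $\varnothing$. The connectives $\otimes$,
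$\with$, and $\oplus$ are product, intersection, and union. We let
$U\multimap U'=\{x\mid xU\subseteq U'\}$, and $\oc U=W$ if $\varepsilon\in U$, and $\varnothing$
otherwise. By induction on the rules of Figure~\ref{fig:seq}, if $\Upsilon;\Gamma\vdash C$ is
derivable and $\varepsilon$ belongs to all the propositions of $\Upsilon$, then the product of $W$
and the propositions of $\Gamma$ is included in $C$.

Write $\Lambda(d,P)=(\{d\}\times P)\cup G_{d+1}\cup\{\omega\}$. We define the following
propositions, where exponents denote tensor powers and $n\le j\le2n$, with $j<2n$ in $J_j$ and $Y_j$.
Each interpretation follows directly from the previous ones.
\[
\begin{array}{l@{\qquad\text{is}\qquad}l}
I=\top\multimap\one&\{\alpha,\omega\}\\
I\multimap(I\otimes I)&H\setminus\{\varepsilon\}\\
L=(I\multimap(I\otimes I))\with\one&N\cup\{\alpha,\omega\}\\
R=(L\otimes L)\multimap L&G_{-1}\cup\{\varepsilon,\alpha,\omega\}\\
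\Phi_j=L\otimes L\otimes R^{2n-j}&G_j\cup\{\omega\}\\
J_j=(L\with\Phi_j)\oplus\Phi_{j+1}&\Lambda(j,N_j)\\
T=J_{2n-2}\multimap J_{2n-3}&\Lambda(-1,\{\mathbf 0\})\cup\{\varepsilon,\alpha\}\\
Y_j=J_j\otimes T^{\,j}&\Lambda(0,N_j)
\end{array}
\]
For $R$, we use that $G_{2n-1}\subseteq N$, while $N_{2n-2}$ is finite. For $Y_j$, we use
$\Lambda(d,P)\,T=\Lambda(d-1,P)$. These propositions depend only on $n$, and not on the sets $P_l$.

We replace the letter number $j$ with $Y_j$, so that each letter $l$ is interpreted as
$\Lambda(0,P_l)$. The map $P\mapsto\Lambda(0,P)$ preserves intersections, and preserves and reflects
inclusions. Moreover,
\begin{gather*}
\Lambda(0,P)\,\Lambda(0,P')\subseteq\Lambda(0,P+P')\\
\Lambda(0,\NN^2)\cap\big(\Lambda(0,\{c\})\multimap\Lambda(0,P)\big)\subseteq\Lambda(0,\{v\mid v+c\in P\})
\end{gather*}
An implication contains $\varepsilon$ when its premise is included in its conclusion. So, by the
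definition of the sets $P_l$, every proposition of $\Sigma$ contains $\varepsilon$. If
$\Sigma;b\vdash q_1$ is derivable, it follows that $P_b\subseteq P_{q_1}$, that is,
$\mathbf 0\in P_{q_1}$.

Finally, for $\Sigma=\sigma_1,\dots,\sigma_r$, this sequent is derivable if and only if
$\oc\sigma_1\multimap\cdots\multimap\oc\sigma_r\multimap b\multimap q_1$ is provable.
\end{proof}

\begin{theorem}
If $0\neq1$ in $\Sc$, no algorithm decides the equivalence of closed proofs of arbitrary
propositions, even for proofs whose only scalars are $0$ and $1$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:decomp} and~\ref{lem:ext}, the proofs $\lambda z.\delta_\oc(z,x.1.\star)$ and
$\lambda z.\delta_\oc(z,x.0.\star)$ of $\oc B\multimap\one$ are equivalent if and only if $B$ is not
provable. We conclude with Lemma~\ref{lem:undec}.
\end{proof}

\section{Conclusion}

Without exponentials, the linearity theorem is one half of an exact correspondence: at every
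proposition, proofs modulo observation are the vectors of a free semi-module, and proofs of
implications are all the matrices. With exponentials, over a field, the equations between proofs are
no longer only those of linear algebra, but they still have a finite description. In characteristic
zero, they are exactly the equalities between normal forms. The only obstacle to deciding them
uniformly is provability, which enters through $\top$ and $\zero$.

We have not treated the second-order calculus of \cite{DDIM}. We also leave open the characterization
of the labels that are normal forms of proofs, which calls for a correctness criterion like that of
proof-nets.

\end{document}
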